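\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Nearby Lagrangians and the \v{C}ech spectral sequence]{Nearby Lagrangians and the \v{C}ech spectral sequence of a convex cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a closed exact Lagrangian with vanishing Maslov class in a cotangent bundle projects to the base by a map which is an isomorphism on homology and on fundamental groups. We cover the base by convex balls and arrange that a single Floer complex, computing the homology of the Lagrangian, is a sum of subcomplexes indexed by the balls. The theorem is read off from the \v{C}ech spectral sequence of this decomposition. Beyond the basic properties of Floer homology, the only fact needed about holomorphic strips is one application of Stokes' theorem.
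\end{abstract}

\maketitle

\section{Introduction}

Throughout, $N$ is a closed connected $n$-manifold, $\pi:T^*N\to N$ is the projection, and $L\subset T^*N$ is a non-empty closed exact Lagrangian submanifold, possibly disconnected. Fukaya, Seidel, and Smith \cite{FSS} and Nadler \cite{Nadler} showed that $L\to N$ is a homology equivalence under assumptions on the Maslov class, spin structures and $\pi_1(N)$. Abouzaid \cite{Abouzaid} obtained a homotopy equivalence from the Maslov assumption alone, and that assumption was removed in \cite{Kragh13}. Later proofs use microlocal sheaves \cite{Guillermou} or Floer theory with differential graded coefficients \cite{HK}. The most elementary argument we know of is Kragh's proof in \cite{Kragh} of the following statement, and our purpose is to give a simpler one.

\begin{theorem}\label{thm:main}
If the Maslov class of $L$ vanishes, then $L$ is connected and $\pi:L\to N$ induces isomorphisms on integral homology and on fundamental groups.
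\end{theorem}

\begin{remark}
This is the main theorem of \cite{Kragh}. We do not reprove the stronger results mentioned above, and we do not use them.
\end{remark}

Here is the idea. Cover $N$ by small convex balls $B_i$, and choose a function $g$ which increases outwards across each $\partial B_i$. For small $\epsilon$, the Lagrangians $\epsilon L$ and $\epsilon L+dg$ are separated over $\partial B_i$ by the value of the normal momentum. The normal coordinate and the normal momentum together form a holomorphic function, and this prevents a strip which starts over $B_i$ from ending anywhere else. So the intersection points over $B_i$ span a subcomplex of the Floer complex. On a union of balls with a common point, $g$ can be deformed to a function whose only critical point lies in all of them. So these subcomplexes and their intersections all have the same homology, and they define a graded local system $\cH_*$ on $N$. The \v{C}ech spectral sequence then takes the form
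\[
  H_j(N;\cH_k)\Longrightarrow H_{j+k}(L).
\]
Since $L$ and $N$ have the same dimension, a look at two corners, with suitable coefficients, shows that $\cH_*$ is concentrated in degree $0$. The rest is covering space theory.

The pair $(\epsilon L,\epsilon L+dg)$ and the shape of the spectral sequence are taken from \cite{Kragh}. There the complex is filtered by action, and most of the work goes into identifying the first differential. This requires area estimates, a Morse function with prescribed trajectories, birth--death deformations, and shift isomorphisms with their signs. The conclusion then uses a duality theorem for the local Floer groups and a version of these groups on the universal cover. None of these steps occurs here: our first differential is a simplicial boundary map by construction. We also use no products in Floer homology, no non-compact Lagrangians and no microlocal sheaves.

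Several other ingredients have been used before. The corner argument and the use of the degree come from \cite{FSS,FSS2}. Local systems of infinite rank were introduced in this subject in \cite{Damian,Abouzaid}. The count of sheets in Lemma~\ref{lem:local}, the use of cyclic subgroups in Lemma~\ref{lem:injective} and the passage from $\F_2$ to other fields follow \cite{Kragh}. Nadler's proof uses a \v{C}ech resolution of the diagonal, and it is suggested in \cite{FSS2} that the resulting spectral sequence should have a more direct derivation. Floer homology over open subsets of the base is studied in \cite{KO,Viterbo}. Controlling holomorphic curves by a projection to $\C$ is a familiar device, see \cite{BC} and especially \cite{GPS1,GPS2}, where it is used for hypersurfaces and covers like ours. What we add is the decomposition of one Floer complex over a convex cover, and the observation that the second corner makes duality unnecessary.

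Section~\ref{sec:floer} lists the standard facts that we quote. Section~\ref{sec:walls} constructs the cover and proves the lemma about strips. Section~\ref{sec:ss} derives the spectral sequence, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Floer homology with local coefficients}\label{sec:floer}

Until the last step of Section~\ref{sec:proof} we assume that $N$ is oriented. Fix a field $\F$. Local systems are systems of $\F$-vector spaces, of any dimension. All Lagrangians are closed, exact and graded; a grading exists when the Maslov class vanishes. If $\F$ is not of characteristic $2$ they are also equipped with spin structures. These structures are carried along by scalings and isotopies.

Write $\lambda=p\,dq$ and $\omega=-d\lambda$. Let $D\subset T^*N$ be a closed disc bundle for some metric, and let $J$ be an almost complex structure on $D$ such that
\begin{equation}\label{eq:J}
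  J \text{ is tamed by } \omega \qquad\text{and}\qquad d\bigl(\tfrac12|p|^2\bigr)\circ J=\lambda .
\end{equation}
Then $|p|^2$ is subharmonic on $J$-holomorphic curves, which keeps curves with boundary in the interior of $D$ away from $\partial D$.

Let $W\subset D$ be compact, and let $K$ and $K'$ be transverse Lagrangians in the complement of $W\cup\partial D$. A \emph{strip from $z_+$ to $z_-$} is a map $u:\R\times[0,1]\to D$ with
\[
  u(s,0)\in K,\qquad u(s,1)\in K',\qquad \lim_{s\to\pm\infty}u(s,\cdot)=z_\pm\in K\cap K',
\]
which solves a generic perturbation of the equation $\partial_su+J\partial_tu=0$. We always leave the equation \emph{unperturbed near $W\cup\partial D$}. This does not obstruct transversality, because every strip has its boundary and its ends in the open set where perturbations are allowed (see \cite{FHS}).

We use the following facts. They go back to Floer \cite{Floer1,Floer2}. See \cite[Sections 8, 11, 12]{Seidel} for moving boundary conditions, gradings and signs, \cite{Damian,Abouzaid} for local systems, and \cite[Section 3]{AK} for a summary with tame $J$.

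\begin{itemize}
\item[(F1)] For a local system $V$ on $K$ there is a $\Z$-graded chain complex
\[
  CF_*(K,K';V)=\bigoplus_{z\in K\cap K'}V_z .
\]
Each rigid strip from $z_+$ to $z_-$ contributes to the differential the parallel transport $V_{z_+}\to V_{z_-}$ along $u(\cdot,0)$, with a sign independent of $V$.

\item[(F2)] An exact isotopy from $K'$ to a Lagrangian $K''$ transverse to $K$, in the complement of $W\cup\partial D$, gives mutually inverse chain homotopy equivalences between $CF_*(K,K';V)$ and $CF_*(K,K'';V)$. The two maps and the two homotopies are defined as in (F1), by counting strips whose upper boundary condition moves among the Lagrangians of the isotopy. Their equations are again unperturbed near $W\cup\partial D$.

\item[(F3)] If $K'$ is obtained from $K$ by an exact isotopy in the interior of $D$, which may cross $W$, then the homology of $CF_*(K,K';V)$ is $H_*(K;V)$.

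\item[(F4)] A grading orients a Lagrangian, and shifting the grading by one reverses the orientation. Up to a sign depending only on $n$, the intersection sign at $z\in K\cap K'$ is $(-1)^{\deg z}$ (see \cite{SeidelGraded}).
\end{itemize}

\section{Walls over a convex cover}\label{sec:walls}

Let $\dist$ be the distance function of an auxiliary Riemannian metric on $N$. Choose $R>0$ so that all balls of radius at most $R$ are geodesically convex, and so that $\dist(q,\cdot)^2$ is smooth and geodesically convex on the ball of radius $R$ about any $q$. Cover $N$ by finitely many balls
\[
  B_i=\{x_i<0\},\qquad x_i=\dist(o_i,\cdot)-r_i,\qquad 0<r_i<R/4 .
\]
By Sard's theorem we can choose the radii so that the spheres $\partial B_i$ are in general position. Call a non-empty set $I$ of indices a \emph{simplex} if $B_I=\bigcap_{i\in I}B_i$ is non-empty. In that case $B_I$ is convex, hence contractible, and we pick a regular value $q_I\in B_I$ of $\pi|_L$.

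Now choose $\delta>0$ so small that the collars $A_i=\{|x_i|\le\delta\}$ have two properties:
\begin{itemize}
\item at each $q\in N$ the covectors $dx_i$ with $q\in A_i$ are linearly independent, and
\item $x_i(q_I)<-\delta$ whenever $i\in I$.
\end{itemize}
In particular $\delta<r_i$. We regard functions on $N$ also as functions on $T^*N$.

\begin{lemma}\label{lem:J}
There are a metric $\langle\cdot,\cdot\rangle$ on the bundle $T^*N$, a disc bundle $D$ for this metric, and a $J$ on $D$ satisfying \eqref{eq:J}, such that:
\begin{itemize}
\item[(a)] at each $q\in N$ the covectors $dx_i$ with $q\in A_i$ are orthonormal;
\item[(b)] with $y_i=\langle p,dx_i\rangle$, the function $x_i+\sqrt{-1}\,y_i$ is $J$-holomorphic over $A_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $q$ has a neighborhood which meets only the collars containing $q$, and on which the corresponding forms $dx_i$ are part of a coframe. Declare this coframe orthonormal, and patch with a partition of unity. For the resulting metric the forms $dx_i$ with $q\in A_i$ are orthonormal near $q$, so they are locally part of an orthonormal coframe. Declare that coframe parallel, and patch again. This gives a metric connection, possibly with torsion, for which $dx_i$ is parallel near $A_i$.

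Use the connection to split tangent vectors of $T^*N$ into horizontal and vertical parts $(v,w)\in T_qN\oplus T_q^*N$. Put $J(v,w)=(-w^\sharp,v^\flat)$, where $\sharp$ and $\flat$ are the isomorphisms given by the metric. As the connection is metric, $d(\frac12|p|^2)(v,w)=\langle p,w\rangle$, which gives the identity in \eqref{eq:J}. Over $A_i$ we have $dy_i(v,w)=\langle w,dx_i\rangle$, so $dy_i\circ J=dx_i$, which is (b). Along the zero section $\omega\bigl((v,w),J(v,w)\bigr)=|v|^2+|w|^2$. Hence $J$ is tame on a small disc bundle $D$.
\end{proof}

Fix a smooth non-decreasing function $\sigma:\R\to[0,1]$ with $\sigma(-1)=0$, $\sigma(1)=1$ and $\sigma'(0)>0$.

\begin{lemma}\label{lem:g}
There are a constant $c>0$, a smooth function $g$ on $N$, and a smooth function $g_I$ for each simplex $I$, such that the graphs of $dg$ and $dg_I$ lie in the interior of $D$ and:
\begin{itemize}
\item[(a)] on $\partial B_i$ we have $\langle dg,dx_i\rangle>2c$, and also $\langle dg_I,dx_i\rangle>2c$ if $i\in I$;
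\item[(b)] the only critical point of $g_I$ in $\bigcup_{i\in I}\overline{B_i}$ is a non-degenerate minimum at $q_I$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\phi_i=\sigma(x_i/\delta)$ is smooth on $N$, and $d\phi_i$ is a non-negative multiple of $dx_i$ supported in $A_i$. Let $h_I$ be a smooth function equal to $\dist(q_I,\cdot)^2$ near $\bigcup_{i\in I}\overline{B_i}$, and put
\[
  g=\sum_i\phi_i,\qquad g_I=\eta\,h_I+\sum_{i\in I}\phi_i .
\]
By Lemma~\ref{lem:J}(a), on $\partial B_i$ the product $\langle d\phi_j,dx_i\rangle$ is positive for $j=i$ and zero otherwise. So the products in (a) are positive if $\eta>0$ is small.

For $i\in I$, follow the geodesic from $q_I$ to a point of $A_i$. The convex function $\dist(o_i,\cdot)^2$ is larger at the end than at the start, so its derivative at the end is positive. Thus each $\phi_i$ with $i\in I$ is non-decreasing along the geodesic rays of length $R$ from $q_I$. In $\bigcup_{i\in I}\overline{B_i}$ the function $h_I$ has positive derivative along these rays, except at $q_I$. Near $q_I$ we have $g_I=\eta h_I$. This proves (b).

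Finally, multiply all the functions by a small positive constant so that the graphs fit inside $D$, and then choose $c$.
\end{proof}

The $i$th \emph{wall} is the compact set $W_i=\{x_i=0,\ y_i=c\}\subset D$. We say that a Lagrangian is \emph{below} $W_i$ if $y_i<c$ at all of its points over $\partial B_i$, and \emph{above} $W_i$ if $y_i>c$ at all of them.

\begin{lemma}\label{lem:wall}
Suppose that $W_i\subset W$. Let $u$ be a strip from $z_+$ to $z_-$ as in \textup{(F1)} or \textup{(F2)}, where $K$ is below $W_i$ and all the upper boundary conditions are above $W_i$. If $z_+$ lies over $B_i$, then so does $z_-$, and the path $\pi\circ u(\cdot,0)$ is homotopic relative to its ends to a path in $B_i$.
\end{lemma}

\begin{proof}
Choose $0<\tau<\delta$ so small that the equation is unperturbed on the box $\{|x_i|\le\tau,\ |y_i-c|\le\tau\}$, and so that over $\{|x_i|\le\tau\}$ we have $y_i<c-\tau$ on $K$ and $y_i>c+\tau$ on the upper boundary conditions. Then $|x_i|>\tau$ at $z_\pm$.

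Let $\widetilde N$ be the universal cover of $N$, and lift $u$ to a strip $\tilde u$ in $T^*\widetilde N$ with ends $\tilde z_\pm$. The ball $B_i\cup A_i$ has a lift over which $\tilde z_+$ lies. Define $\chi:\widetilde N\to[0,1]$ to be $\sigma(x_i/\tau)$ on this lift and $1$ elsewhere, and consider the smooth $1$-form
\[
  \theta=\sigma\bigl((y_i-c)/\tau\bigr)\,d\chi .
\]
It vanishes near $\tilde z_\pm$ and along the lower boundary of $\tilde u$, and it equals $d\chi$ along the upper boundary. The form $d\theta$ is a non-positive multiple of $dx_i\wedge dy_i$ supported in a lift of the box. There $(x_i+\sqrt{-1}\,y_i)\circ\tilde u$ is holomorphic, so $\tilde u^*(dx_i\wedge dy_i)\ge0$. By Stokes' theorem
\[
  \chi(\tilde z_-)-\chi(\tilde z_+)=\int_{\R\times[0,1]}\tilde u^*d\theta\le0 .
\]
Since $\chi(\tilde z_+)=0$, we get $\chi(\tilde z_-)=0$. So $\tilde z_-$ and $\tilde z_+$ lie over the same lift of $B_i$, which gives both claims.
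\end{proof}

\section{The spectral sequence}\label{sec:ss}

Orient $L$ by its grading, and let $m\in\Z$ be the degree of $\pi:L\to N$.

\begin{proposition}\label{prop:ss}
To each local system $V$ on $L$ one can associate a graded local system $\cH_*(V)$ on $N$, non-zero in only finitely many degrees, with the following properties.
\begin{itemize}
\item[(a)] There is a spectral sequence $E^2_{j,k}=H_j(N;\cH_k(V))\Rightarrow H_{j+k}(L;V)$.
\item[(b)] For every local system $P$ on $N$,
\[
  \cH_*(\pi^*P\otimes V)\cong P\otimes\cH_*(V),\qquad
  \cH_*(\Hom(\pi^*P,V))\cong\Hom(P,\cH_*(V)).
\]
\item[(c)] The fibers of $\cH_*(\F)$ are finite dimensional, with Euler characteristic $\pm m^2$.
\end{itemize}
\end{proposition}

For small $\epsilon>0$ put $K=\epsilon L$, which we identify with $L$. Let $K'$ and $K'_I$ be small Hamiltonian perturbations, transverse to $K$, of the fiber-wise translates $\epsilon L+dg$ and $\epsilon L+dg_I$. By Lemma~\ref{lem:g}(a), if $\epsilon$ and then the perturbations are small enough, we have:
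\begin{itemize}
\item $K$ is below every wall and $K'$ is above every wall;
\item $K'$ and $K'_I$ are joined by an exact isotopy in the interior of $D$ which stays above $W_i$ for all $i\in I$, namely a small perturbation of $\epsilon L+(1-s)dg+s\,dg_I$.
\end{itemize}
Let $C=C(V)=CF_*(K,K';V)$, defined with $W=\bigcup_iW_i$. By (F3) its homology is $H_*(L;V)$. For a simplex $I$ put
\[
  C_I=C_I(V)=\bigoplus_{z\in K\cap K',\ \pi(z)\in B_I}V_z .
\]
By Lemma~\ref{lem:wall} this is a subcomplex of $C$.

\begin{lemma}\label{lem:local}
For small $\epsilon$ and all simplices $I'\subset I$, the inclusion $C_I\subset C_{I'}$ is a quasi-isomorphism. Moreover $C_I(\F)$ has Euler characteristic $\pm m^2$.
\end{lemma}

\begin{proof}
Fix $I$, and let $\widehat C=CF_*(K,K'_I;V)$, defined with $W=\bigcup_{i\in I}W_i$. For $I'\subset I$ let $\widehat C_{I'}$ be the part of $\widehat C$ over $B_{I'}$. Apply Lemma~\ref{lem:wall} to the walls $W_i$ with $i\in I$. It shows that each $\widehat C_{I'}$ is a subcomplex, and that the maps and homotopies of (F2) restrict to homotopy equivalences $C_{I'}\simeq\widehat C_{I'}$. These commute with the inclusions, so it is enough to prove the lemma for $\widehat C$.

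Choose a small ball $U\subset B_I$ about the regular value $q_I$. Over $U$ the Lagrangian $L$ is a finite disjoint union of graphs $df_\alpha$. Let $e_\alpha=\pm1$ be the degree of the projection on the sheet $\alpha$, so that $\sum_\alpha e_\alpha=m$.

If $\epsilon L$ and $\epsilon L+dg_I$ meet over $q$, then $|dg_I(q)|\le2\epsilon\max_L|p|$. By Lemma~\ref{lem:g}(b), for small $\epsilon$ all their intersection points over $\bigcup_{i\in I}\overline{B_i}$ therefore lie over $U$. They are the critical points of the functions $g_I+\epsilon(f_\beta-f_\alpha)$. Each of these functions has exactly one critical point in $U$, a non-degenerate minimum. So there is one transverse intersection point for each ordered pair $(\alpha,\beta)$, and its sign is $e_\alpha e_\beta$ up to a common factor $\pm1$. This description persists for the small perturbation $K'_I$. Hence $\widehat C_I=\widehat C_{I'}$, and by (F4) the Euler characteristic for $V=\F$ is $\pm\sum_{\alpha,\beta}e_\alpha e_\beta=\pm m^2$.
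\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ss}]
The simplices $I$ form the nerve of the cover. Since the $B_I$ are contractible, the nerve is homotopy equivalent to $N$. So a local system on $N$ amounts to a family of vector spaces $P_I$ with compatible isomorphisms $P_I\to P_{I'}$ for $I'\subset I$. Here $P_I$ is the fiber at any point of $B_I$, these fibers being identified by parallel transport in $B_I$. The simplicial complex $\bigoplus_{|I|=j+1}P_I$ computes $H_j(N;P)$. By Lemma~\ref{lem:local} we can thus define a local system by
\[
  \cH_k(V)_I=H_k(C_I(V)),
\]
and it satisfies (c).

For (a), order the indices and form the \v{C}ech complex
\[
  \cdots\longrightarrow\bigoplus_{|I|=2}C_I\longrightarrow\bigoplus_{|I|=1}C_I\longrightarrow C\longrightarrow0
\]
from alternating sums of inclusions. It is exact. Indeed, it splits as a sum over the points $z\in K\cap K'$, and the summand of $z$ is $V_z$ tensored with the augmented chain complex of the full simplex on the non-empty set $\{i\mid\pi(z)\in B_i\}$. So the bounded double complex $\bigoplus_IC_I$ has total homology $H_*(C)=H_*(L;V)$. Taking homology first for the Floer differential gives $E^1_{j,k}=\bigoplus_{|I|=j+1}\cH_k(V)_I$, with the simplicial boundary map as differential. This proves (a).

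For (b), consider a strip between two generators of $C_I$, and pick $i\in I$. By Lemma~\ref{lem:wall} its lower boundary projects, up to homotopy, to a path in $B_i$. Since $B_i$ is simply connected and $B_I$ is connected, we may take this path in $B_I$. So the strip acts as the identity on $P_I$. As there are finitely many generators, we get identifications of chain complexes
\[
  C_I(\pi^*P\otimes V)=P_I\otimes C_I(V),\qquad
  C_I(\Hom(\pi^*P,V))=\Hom(P_I,C_I(V)),
\]
compatible with the inclusions. Over a field, $P_I\otimes-$ and $\Hom(P_I,-)$ commute with homology.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From here on the argument is topological. In the next three lemmas we keep the conventions of Section~\ref{sec:floer}. So $N$ is oriented, $L$ is graded, and either $\F$ has characteristic $2$ or $L$ is spin.

\begin{lemma}\label{lem:corners}
For every $V$ we have $\cH_k(V)=0$ for $k\ne0$. Consequently
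\begin{equation}\label{eq:collapse}
  H_j(L;\pi^*P\otimes V)\cong H_j(N;P\otimes\cH_0(V))
\end{equation}
for every local system $P$ on $N$.
\end{lemma}

\begin{proof}
Write $\cH_k=\cH_k(V)$. If these are not all zero, let $a$ and $b$ be the smallest and the largest $k$ with $\cH_k\ne0$. By Proposition~\ref{prop:ss}(b), the spectral sequences for $\pi^*P\otimes V$ and $\Hom(\pi^*P,V)$ have their second pages in the rectangle $0\le j\le n$, $a\le k\le b$. So the corners $E^2_{0,a}$ and $E^2_{n,b}$ survive.

In the first spectral sequence take $P=\Hom(\cH_a,\F)$. Evaluation maps $E^2_{0,a}=H_0(N;P\otimes\cH_a)$ onto $H_0(N;\F)\ne0$. So $L$ has non-zero twisted homology in degree $a$, and $a\ge0$.

In the second take $P=\cH_b$. By Poincar\'e duality on $N$, the group $E^2_{n,b}$ is $H^0(N;\Hom(\cH_b,\cH_b))$, which contains the identity. So $L$ has non-zero twisted homology in degree $n+b$, and $b\le0$.

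Thus $a=b=0$, and the spectral sequence for $\pi^*P\otimes V$ collapses to \eqref{eq:collapse}.
\end{proof}

Let $\Lambda$ be the local system on $N$ whose fiber at $q$ has as basis the points of $\widetilde N$ over $q$. Tensoring the coefficients with $\Lambda$ amounts to passing to $\widetilde N$, where every local system is constant. So for $P=\Lambda$, Equation~\eqref{eq:collapse} gives
\begin{equation}\label{eq:cover}
  H_0(L;\pi^*\Lambda\otimes V)\cong\cH_0(V)_q,\qquad H_1(L;\pi^*\Lambda\otimes V)=0 .
\end{equation}

\begin{lemma}\label{lem:connected}
The manifold $L$ is connected, and $\pi:L\to N$ is surjective on fundamental groups and an isomorphism on homology with coefficients in $\F$.
\end{lemma}

\begin{proof}
Let $\nu\ge1$ be the number of components of the preimage of $L$ in $T^*\widetilde N$. This is the dimension of $H_0(L;\pi^*\Lambda)$. By Equation~\eqref{eq:cover}, Lemma~\ref{lem:corners} and Proposition~\ref{prop:ss}(c),
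\begin{equation}\label{eq:square}
  \nu=\dim\cH_0(\F)_q=m^2 .
\end{equation}
Suppose first that $L$ is connected. Then $\nu$ is the index of the image of $\pi_1(L)$ in $\pi_1(N)$, so $\pi|_L$ lifts to a connected $\nu$-sheeted cover of $N$. Hence $\nu=m^2$ divides $m$, which forces $\nu=1$ and $m=\pm1$.

In general, apply this to each of the $\ell$ components of $L$, and shift their gradings so that each has degree $+1$. Then $\nu=m=\ell$, and \eqref{eq:square} for $L$ gives $\ell=1$. So $L$ is connected, $m=\pm1$, and $\pi_1(L)\to\pi_1(N)$ is onto.

The local system $\cH_0(\F)$ now has rank one. It is trivial, because $H_0(N;\cH_0(\F))\cong H_0(L;\F)\ne0$. By \eqref{eq:collapse}, the groups $H_j(L;\F)$ and $H_j(N;\F)$ have the same finite dimension. A map of degree $\pm1$ is onto in homology, so $\pi_*$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:injective}
If $L$ is spin, then $\pi_1(L)\to\pi_1(N)$ is injective.
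\end{lemma}

\begin{proof}
Suppose that the kernel contains a non-trivial cyclic group $G$, and choose $\F$ with $G\otimes\F\ne0$. Let $L_G\to L$ be the covering space with fundamental group $G$. Let $V$ be the local system whose fibers have the fibers of this covering as bases. The pull back of $\Lambda$ to $L_G$ is constant, so
\[
  H_1(L;\pi^*\Lambda\otimes V)\cong H_1(L_G;\F)\otimes\Lambda_q\cong(G\otimes\F)\otimes\Lambda_q\ne0 .
\]
This contradicts \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that the Stiefel--Whitney classes of $N$ are trivial, so that in particular $N$ is orientable. By Lemma~\ref{lem:connected} with $\F=\F_2$, the map $L\to N$ is a mod $2$ homology equivalence of closed connected $n$-manifolds. By Wu's formula \cite[Theorem 11.14]{MS} such a map pulls back Stiefel--Whitney classes to Stiefel--Whitney classes, so $L$ is spin. Lemma~\ref{lem:connected} now applies over every field, and so $L\to N$ is an integral homology equivalence. By Lemmas~\ref{lem:connected} and~\ref{lem:injective} it is an isomorphism on fundamental groups.

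For an arbitrary $N$, orientable or not, choose an embedding in $\R^{2n+3}$ and let $\rho:N^+\to N$ be the unit normal bundle, with fiber $S^{n+2}$. The manifold $N^+$ bounds a tubular neighborhood in Euclidean space, so its Stiefel--Whitney classes are trivial. Put
\[
  L^+=\{(q,p\circ d_q\rho)\mid q\in N^+,\ (\rho(q),p)\in L\}\subset T^*N^+ .
\]
This is the preimage of $L$ under the symplectic reduction $T^*N^+\supset\rho^*T^*N\to T^*N$, which respects the Liouville forms and the cotangent fibers. So $L^+$ is a closed exact Lagrangian whose Maslov class is pulled back from $L$, and the first case applies to $L^+\to N^+$. This map covers $L\to N$. Both $L^+\to L$ and $N^+\to N$ are $S^{n+2}$-bundles, so they induce bijections on components, on fundamental groups, and on homology in degrees at most $n$. The theorem for $L$ follows.
\end{proof}

\end{document}
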